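\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\medskip\noindent{\sc Remark.} }

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Orthogonal mates]{The Existence of Orthogonal Mates for One-Factorizations and Steiner Triple Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two one-factorizations of a complete graph are orthogonal if they form the rows and the columns of a Room square. We prove that every one-factorization of a sufficiently large complete graph has an orthogonal mate, and that so does every sufficiently large Steiner triple system. In fact, for fixed $d$ and large order, no set of $d$ pairwise orthogonal designs of either kind is maximal. We also show that the divisibility conditions for a generalized Steiner triple system with $u$ groups of size $g$ are sufficient when $u$ is large and $g\le(1-\eps)u$. This range is asymptotically best possible. In each case the design is assembled around a partial triple system which contains many small group divisible subdesigns, and these subdesigns are exchanged to complete the construction.
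\end{abstract}

\subjclass[2020]{05B15 (primary); 05B07, 05C70 (secondary)}
\maketitle

\section{Introduction}

A \emph{one-factor} of a graph is a set of edges which meets every vertex exactly once, and a \emph{one-factorization} is a partition of the edge set into one-factors. Two one-factorizations of the same graph are \emph{orthogonal} if a factor of the first and a factor of the second never share more than one edge. Each is then an \emph{orthogonal mate} of the other. An orthogonal pair for the complete graph $K_n$ can be displayed as a \emph{Room square} of side $n-1$, in which the rows give one factorization and the columns give the other. An example appears in Figure~\ref{fig:room}. Room squares exist for all odd sides other than $3$ and $5$, \cite{MW}.

\begin{figure}[htbp]
$$
\begin{array}{|c|c|c|c|c|c|c|}\hline
\infty0 & & & 46 & & 23 & 15\\ \hline
26 & \infty1 & & & 05 & & 34\\ \hline
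45 & 03 & \infty2 & & & 16 & \\ \hline
 & 56 & 14 & \infty3 & & & 02\\ \hline
13 & & 06 & 25 & \infty4 & & \\ \hline
 & 24 & & 01 & 36 & \infty5 & \\ \hline
 & & 35 & & 12 & 04 & \infty6\\ \hline
\end{array}
$$
\caption{Two orthogonal one-factorizations of $K_8$}
\label{fig:room}
\end{figure}

A \emph{Steiner triple system} STS$(n)$ is a set of $3$-subsets of an $n$-set, called \emph{blocks}, which covers every pair exactly once. Two such systems on the same points are \emph{orthogonal} if they share no block, and two distinct pairs having the same third point in one system always have different third points in the other. O'Shaughnessy \cite{OS} introduced this notion in order to construct Room squares. Colbourn, Gibbons, Mathon, Mullin and Rosa \cite{CGMMR} showed that an orthogonal pair exists for all $n\equiv1,3\pmod 6$ with $n\ge7$ and $n\ne9$. Background on both kinds of orthogonality can be found in \cite{CR,DS}.

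In these existence theorems, the two designs are constructed together. Here we consider the problem in which the first design is given: must it have an orthogonal mate? For latin squares the answer is no at every order other than $1$ and $3$, by results of Evans \cite{Evans} and of Wanless and Webb \cite{WW}. The answer is also no for the one-factorization of $K_6$, for the STS$(9)$, and for some STS$(15)$, \cite{Gibbons}. To our knowledge, the problem has remained open at large orders for both one-factorizations and triple systems.

There has been progress on weaker forms of the problem. Regard a one-factorization as an edge-colouring. A mate is then a partition of the edges into \emph{rainbow} one-factors, that is, one-factors with no repeated colour. Woolbright and Fu \cite{WF} proved that, apart from the smallest orders, one rainbow one-factor always exists. Montgomery, Pokrovskiy and Sudakov \cite{MPS} and Kim, K\"uhn, Kupavskii and Osthus \cite{KKKO} obtained approximate decompositions of coloured graphs into rainbow spanning subgraphs. The theory of conflict-free matchings \cite{DP,GJKKL} gives approximate designs under more general restrictions. These approximate results allow $o(n^2)$ pairs to remain uncovered. We show that every pair can be covered.

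\begin{thm}
\label{thm:room}
Let $d\ge1$ be fixed. For all sufficiently large even $n$, any $d$ pairwise orthogonal one-factorizations of $K_n$ have a common orthogonal mate. In particular, every one-factorization of $K_n$ forms the rows of a Room square.
\end{thm}

\begin{thm}
\label{thm:sts}
Let $d\ge1$ be fixed. For all sufficiently large $n\equiv1,3\pmod6$, any $d$ pairwise orthogonal STS$(n)$ have a common orthogonal mate. In particular, every STS$(n)$ has an orthogonal mate.
\end{thm}

By repeated use of Theorem~\ref{thm:sts}, there are $d$ pairwise orthogonal STS$(n)$ for all large $n\equiv1,3\pmod6$. Gross \cite{Gross} treated this question for $n\equiv1\pmod 6$. For $n\equiv3\pmod6$, the best general result we know of is that of Dinitz, Dukes and Ling \cite{DDL}, which gives three systems.

The same method applies to an existence problem of Etzion \cite{Etzion}. A \emph{generalized Steiner triple system} GS$(2,3,u,g)$ is a group divisible design with block size three and $u$ groups of size $g$, in which no two intersecting blocks meet the same three groups. It yields an optimal code of length $u$, constant weight $3$ and distance $3$ over an alphabet of size $g+1$. The necessary conditions are $u\ge g+2$ and
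\begin{equation}
\label{eq:gs}
g(u-1)\equiv0\pmod2,\qquad g^2u(u-1)\equiv0\pmod6.
\end{equation}
They are known to be sufficient when $g$ is fixed and $u$ is large in terms of $g$, \cite{BWP}. We come within a factor $1+o(1)$ of the necessary inequality.

\begin{thm}
\label{thm:gs}
Let $\eps>0$ be fixed. For all sufficiently large $u$, there exists a GS$(2,3,u,g)$ for every positive integer $g\le(1-\eps)u$ satisfying \eqref{eq:gs}.
\end{thm}

Our construction has two devices in common with the work of Dukes and Lamken \cite{DL} on Kirkman triple systems with subdesigns. The first, which they develop from Kirkman and from Mullin and Vanstone \cite{MV}, is to adjoin a new point to each column of a Room square or Howell design. The array becomes a triple system with room for a maximum subdesign, and its rows become partial parallel classes. The second is to build group divisible subdesigns into the main ingredient, without asking them to inherit its resolution. The frames in \cite{DL} carry one large subdesign through a recursion. Our ingredient carries many small ones, each of which can later be exchanged for another.

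Since the given design is arbitrary, recursion has to be replaced by probabilistic arguments. The random zero-sum triples of Section~\ref{sec:template} and their octahedral switches come from Keevash \cite{Keevash}. Our trades are versions of the absorbers of \cite{BKLO}, Lemma~\ref{lem:boost} is a form of the regularity boosting of \cite{GKLO}, and a leave is cut into short cycles in \cite{KSSS}. The additional work is to make all of these steps respect a prescribed orthogonality condition.

Section~\ref{sec:prelim} states a decomposition theorem which contains all three results, and lists the tools we quote. Section~\ref{sec:template} constructs the ingredient with subdesigns. The decomposition theorem and Theorems~\ref{thm:room} and~\ref{thm:sts} are proved in Section~\ref{sec:mates}. Section~\ref{sec:general} has further applications, including Theorem~\ref{thm:gs}, and we end with some questions left open.

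\section{Preliminary results}
\label{sec:prelim}

\subsection{GDDs and maximum subdesigns}

For a collection $\cS$ of $3$-sets, let $\partial\cS$ be the multiset of pairs contained in its members. We identify a graph with its edge set. We call $\cS$ a \emph{packing} if $\partial\cS$ has no repeated pair, and a \emph{decomposition} of the graph $G$ if $\partial\cS=G$. A \emph{group divisible design}, or $3$-GDD, of \emph{type} $g^u$ is a decomposition of the complete multipartite graph having $u$ parts, called \emph{groups}, of size $g$.

\begin{ex}
\label{ex:gdd}
Take six points named $a,b,c,[ab],[ac],[bc]$. Each of the lists
\begin{align}
&\{a,b,[ab]\},\quad \{a,c,[ac]\},\quad \{b,c,[bc]\},\quad \{[ab],[ac],[bc]\};\label{eq:old}\\
&\{a,[ab],[ac]\},\quad \{b,[ab],[bc]\},\quad \{c,[ac],[bc]\},\quad \{a,b,c\}\label{eq:new}
\end{align}
is a $3$-GDD of type $2^3$ with groups $\{a,[bc]\}$, $\{b,[ac]\}$, $\{c,[ab]\}$. So a packing which has \eqref{eq:old} as a subdesign can be altered to contain $\{a,b,c\}$. We call the first three blocks of \eqref{eq:new} the \emph{companions} of $\{a,b,c\}$.
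\end{ex}

Let $V$ be an $n$-set with $n$ even, and let $J$ be a set of $n-1$ new points. Given a one-factorization of the complete graph on $V$, index its factors by $J$ and adjoin $j$ to each edge of the $j$th factor. The resulting triples cover each pair not inside $J$ exactly once. When an STS$(n-1)$ exists, placing it on $J$ gives an STS$(2n-1)$ with a maximum subdesign. Conversely, any decomposition of the pairs not inside $J$ into triples $\{x,y,j\}$, with $x,y\in V$ and $j\in J$, comes from a one-factorization.

Now fix a one-factorization $\cF$ on $V$. Give $\{x,y,j\}$ the label $(F,j)$, where $F$ is the factor of $\cF$ containing $xy$. This label names the cell of the Room square in which $xy$ is to be placed. A mate of $\cF$ is exactly a decomposition in which no label is repeated.

\subsection{Labelled triples}

Fix a real number $0<\eps\le1/3$ and an integer $t\ge1$. Let $|V|=n$. We treat two cases together.
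\begin{itemize}
\item[I.] $X=X_0=X_1=X_2=V$, and $K$ is the complete graph on $X$.
\item[II.] $X=V\cup J$, where $J$ is disjoint from $V$ and $n-n^{1-\eps}\le|J|\le n$. Here $X_0=J$ and $X_1=X_2=V$, and $K$ consists of all pairs of $X$ not inside $J$.
\end{itemize}
We refer to the $X_i$ as \emph{classes}, and read their subscripts modulo $3$. From now on, a \emph{triple} is a $3$-set $\{x_0,x_1,x_2\}$ with $x_i\in X_i$. Each edge of $K$ lies in at most $n$ triples.

A spanning subgraph of $K$ is \emph{divisible} in Case I if its degrees are even and its number of edges is a multiple of $3$. It is divisible in Case II if each point of $V$ has as many neighbours in $V$ as in $J$, and each point of $J$ has even degree. Removing the edges of a triple preserves divisibility. When triples carry labels, a set of triples is \emph{rainbow} if no two of its members have a label in common.

\begin{thm}
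\label{thm:main}
The following holds when $n$ is sufficiently large in terms of $\eps$ and $t$. Let $G$ be a divisible spanning subgraph of $K$. Let $\cA$ be a set of triples whose edges lie in $G$, each carrying a set of $t$ labels. Suppose that
\begin{itemize}
\item[(H1)] each point is on at most $n^{1-\eps}$ edges of $K\setminus G$, and each edge of $G$ lies in at least $n-n^{1-\eps}$ members of $\cA$;
\item[(H2)] each label is carried by at most $(1-\eps)n$ members of $\cA$;
\item[(H3)] at most $n^{1-\eps}$ members of $\cA$ contain a given edge and carry a given label, and at most $n^{1-\eps}$ carry two given distinct labels.
\end{itemize}
Then $\cA$ contains a rainbow decomposition of $G$.
\end{thm}

We assume these hypotheses until the theorem has been proved. All asymptotic notation refers to $n\to\infty$, with implied constants depending only on $\eps$ and $t$. Labels carried by no triple are ignored, so there are $O(n^3)$ labels.

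\subsection{Probabilistic tools}

We use two forms of the bounded differences inequality and the asymmetric local lemma.

\begin{lemma}[see \cite{McD}]
\label{lem:bd}
(a) Let $Z$ be a function of independent random variables, and suppose that changing the $i$th variable changes $Z$ by at most $c_i$. Then $\Pr(|Z-\E Z|\ge a)\le2\exp(-2a^2/\sum c_i^2)$.

(b) Let $Z$ be a function of a uniformly random bijection between two $M$-sets, and suppose that exchanging two values changes $Z$ by at most $c$. Then $\Pr(|Z-\E Z|\ge a)\le2\exp(-a^2/(2Mc^2))$.
\end{lemma}

\begin{lemma}[see \cite{MR}]
\label{lem:lll}
Consider finitely many events, each of probability at most $1/8$. Suppose that each is mutually independent of all the others, apart from a set of events whose probabilities sum to at most $1/4$. Then with positive probability none of the events occurs.
\end{lemma}

We also need a matching theorem of Ehard, Glock and Joos. The \emph{codegree} of two vertices of a hypergraph is the number of edges containing both. Weight functions are extended to sets by summation.

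\begin{thm}[{\cite[Theorem 1.2]{EGJ}}]
\label{thm:egj}
Let $0<\delta<1$ and $r\ge2$, and put $\xi=\delta/(50r^2)$. The following holds for all sufficiently large $\Delta$. Let $H$ be an $r$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\delta}$, and at most $\exp(\Delta^{\xi^2})$ edges. Let $W$ be a set of at most $\exp(\Delta^{\xi^2})$ nonnegative weight functions on $E(H)$. Then $H$ has a matching $\cM$ such that
$$\omega(\cM)=(1\pm\Delta^{-\xi})\,\omega(E(H))/\Delta$$
for every $\omega\in W$ with $\omega(E(H))\ge\Delta^{1+\delta}\max\omega$.
\end{thm}

\section{Rainbow packings with $3$-GDD subdesigns}
\label{sec:template}

The goal of this section is a sparse rainbow packing with enough subdesigns of type $2^3$ to absorb any short circuit of $G$. We first describe the exchanges we wish to make.

\subsection{Links and trades}

A \emph{circuit} of length $m$, where $m$ is a positive multiple of $3$, is a cyclic sequence $Q=(x_1,\dots,x_m)$ such that $x_i\in X_i$ and $x_1x_2,\dots,x_mx_1$ are distinct edges of $G$. Points may repeat. We also write $Q$ for this set of edges.

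We use two kinds of \emph{configuration}. Each has some points of $X$ as its \emph{roots}, and some symbols as its \emph{unknowns}. Every unknown is assigned a class. The configuration has a list of \emph{old} triples and a list of \emph{new} triples.

The \emph{link} of two distinct points $u,w\in X_0$ has roots $u,w$, an unknown $b$ of class $X_2$, and unknowns $[ub],[wb]$ of class $X_1$. Its old triples are $\{u,b,[ub]\}$ and $\{w,b,[wb]\}$, and it has no new triples. Its six edges form the two walks
\begin{equation}
\label{eq:link}
u,\ [ub],\ b,\ w\qquad\text{and}\qquad w,\ [wb],\ b,\ u.
\end{equation}

The \emph{trade} of a circuit $Q=(x_1,\dots,x_m)$, $m\in\{3,6,9\}$, has the points of $Q$ as roots. Introduce unknowns $y_1,\dots,y_m$, with subscripts modulo $m$ and with $y_i$ of class $X_{i+2}$. Define $\cC$ and $\cC'$ by the following table, in which $ijk$ stands for $\{y_i,y_j,y_k\}$.
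$$
\begin{array}{c|l|l}
m&\cC&\cC'\\ \hline
3&\text{none}&123\\
6&246&234,\ 456,\ 612\\
9&246,\ 279&234,\ 456,\ 267,\ 789,\ 912
\end{array}
$$
In each row, $\partial\cC'$ is the disjoint union of $\partial\cC$ and the cycle $y_1\cdots y_m$. Put
$$\cP=\cC\cup\{\{x_i,y_{i-1},y_i\}:1\le i\le m\},\qquad
\cP'=\cC'\cup\{\{x_i,x_{i+1},y_i\}:1\le i\le m\}.$$
Then $\partial\cP'=\partial\cP+Q$. The only roots joined to $y_i$ are the distinct points $x_i$ and $x_{i+1}$, so $\cP$ is a packing even if $Q$ has repeated points. For each $\{a,b,c\}\in\cP$, introduce unknowns $[ab],[ac],[bc]$ having the classes of $c,b,a$, respectively. The old triples of the trade are the blocks of the GDDs \eqref{eq:old}, one GDD for each member of $\cP$. The new triples are the members of $\cP'$ and the companions of the members of $\cP$. By Example~\ref{ex:gdd},
\begin{equation}
\label{eq:trade}
\partial(\text{new triples})=\partial(\text{old triples})+Q.
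\end{equation}

There are $O(n^9)$ configurations. Each has at most $9$ roots, $42$ unknowns and $91$ triples. The only triples with two roots are the $\{x_i,x_{i+1},y_i\}$. Moreover,
\begin{equation}
\label{eq:distinct}
\text{distinct triples of a configuration have distinct, nonempty sets of unknowns.}
\end{equation}
Indeed, if a triple contains a root, then its set of unknowns has one of the shapes $\{y_i\}$, $\{y,[xy]\}$ or $\{[xy],[xy']\}$, and this set determines the triple.

\subsection{Placing the configurations}

Let $N$ be the power of $2$ with $2n<N\le4n$, and let $\Gamma$ be a binary vector space of size $N$. Consider an injection $\pi:X\to\Gamma\setminus\{0\}$. A member of $\cA$ is \emph{linear} if the values of $\pi$ on it sum to zero. The linear triples form a packing, so each point is in at most $n$ of them.

A \emph{placement} of a configuration assigns to its unknowns distinct points of the prescribed classes, none of them a root, so that
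$$\pi([ab])=\pi(a)+\pi(b)$$
for every bracketed unknown. It is \emph{clean} if all its triples, old and new, belong to $\cA$ and together form a rainbow set. The old triples of a clean placement are linear.

Let $s$ be the number of unbracketed unknowns, so that $s=1$ for a link and $s=m$ for a trade. A placement is determined by the vector $\eta=(\eta_1,\dots,\eta_s)\in\Gamma^s$ of their $\pi$-values. The $\pi$-value of any unknown is given by a \emph{form} $\eta_i$, $\eta_i+\eta_j$ or $\eta_i+\pi(x)$, where $x$ is a root. The forms are nonconstant. They are pairwise different, because $\pi$ is injective and avoids $0$.

Say that a point $x$ is \emph{attached} to a triple $T$ if $x\in T$, or $\pi(x)=\pi(a)+\pi(b)$ for two points $a,b\in T$. At most six points are attached to $T$.

\begin{lemma}
\label{lem:count}
Fix $\pi$, a configuration and a triple $T$.

(a) The number of placements having $T$ as an old triple is $O(N^{s-1})$. It is $O(N^{s-2})$ if $T$ contains no root.

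(b) For the trade of $Q$, the number of placements having $T$ as a new triple is $O(N^{s-1})$. It is $O(N^{s-2})$ if $T$ contains no edge of $Q$, and $O(N^{s-3})$ if no root is attached to $T$.

(c) A given label is carried by a new triple in $O(n^{-\eps}N^s)$ clean placements.
\end{lemma}

\begin{proof}
Define the rank of a triple of the configuration to be the rank of the linear parts of the forms of its unknowns. A triple of rank $r$ is sent to $T$ for at most $6N^{s-r}$ vectors $\eta$. Every triple has rank at least $1$, and an old triple without a root has rank $2$. This proves (a).

Among the new triples, $\{x_i,x_{i+1},y_i\}$ contains an edge of $Q$. The companions of $\{x_i,y_{i-1},y_i\}$ have rank $2$, and $x_i$ is attached to each of them in any placement. The members of $\cC'$ and the companions of members of $\cC$ have rank $3$. This proves (b).

A label is carried by at most $n$ triples, and by (H3) at most $9n^{1-\eps}$ of these contain an edge of $Q$. So (c) follows from (b).
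\end{proof}

The linear triples need not form a rainbow set. We next choose $\pi$ so that most of them share labels with only a bounded number of others. Given an integer $h$, call a linear triple \emph{heavy} if it shares a label with at least $h$ other linear triples, and \emph{light} otherwise. A placement is \emph{good} if it is clean and all its old triples are light.

\begin{lemma}
\label{lem:pi}
There exist positive constants $h$ and $c_0$, depending only on $\eps$ and $t$, and an injection $\pi$ for which every configuration has at least $c_0N^s$ good placements.
\end{lemma}

\begin{proof}
Enlarge $X$ to a set of size $N-1$ with dummy points, and let $\pi$ be a uniformly random bijection from this set to $\Gamma\setminus\{0\}$. Put $c_0=5^{-42}/4$.

We first count clean placements. Fix a configuration and condition on the values of $\pi$ at its roots. For all but $O(N^{s-1})$ vectors $\eta$, the forms take distinct nonzero values which differ from those of the roots. Fix such an $\eta$. The preimages of these values are a uniformly random sequence of distinct non-roots. Since $N\le4n$, they lie in the prescribed classes with probability at least $5^{-42}$. Condition on this event as well. Each unknown, given all the others, is now uniformly distributed on a set of at least $n/2$ points.

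A triple with two roots contains an edge of $G$, so by (H1) it lies in $\cA$ with probability $1-O(n^{-\eps})$. Any other triple has at least two unknowns, and the same estimate follows by using the two parts of (H1) in turn. Given two triples, \eqref{eq:distinct} supplies an unknown lying in just one of them. Once the other unknowns are fixed, (H3) leaves at most $tn^{1-\eps}$ values of this unknown for which the two triples share a label. Thus the placement is clean with probability $1-O(n^{-\eps})$, and the expected number of clean placements is at least $3c_0N^s$.

Exchanging the values of $\pi$ at two non-roots affects at most $84N^{s-1}$ vectors $\eta$. By Lemma~\ref{lem:bd}(b), there are at least $2c_0N^s$ clean placements with probability $1-e^{-\Omega(n)}$. With probability $1-o(1)$ this holds for all configurations.

We turn to the heavy triples. For $x\in X$, let $R_x$ be the set of ordered pairs $(T,T')$ of members of $\cA$ such that $x\in T$, $|T\cap T'|\le1$, and $T,T'$ share a label. By (H2), $|R_x|\le tn^3$. Let $Y_x$ count the pairs in $R_x$ whose two triples are both linear.

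On a set of at most $12$ points, $\pi$ is distributed as a sequence of independent uniform vectors conditioned to be distinct and nonzero. This condition has probability $1-O(1/n)$. Hence, if at most four members of $\cA$ have characteristic vectors of binary rank $r$, they are all linear with probability at most $(1+O(1/n))N^{-r}$. For a pair in $R_x$, the span contains no vector of weight $1$ or $2$, so the probability equals $(1+O(1/n))N^{-2}$. Therefore
$$\E Y_x=(1+O(1/n))|R_x|N^{-2}=O(n).$$

To estimate $\E Y_x^2$, fix $(T,T')\in R_x$ and consider a second pair $(S,S')\in R_x$. A linear dependence among the four characteristic vectors involves an even number of them. So rank $3$ requires that one of $S,S'$ equals one of $T,T'$, or that the two pairs have the same symmetric difference. There are $O(n)$ such pairs $(S,S')$. Rank $2$ requires $\{S,S'\}=\{T,T'\}$. It follows that
$$\E Y_x^2\le(1+O(1/n))|R_x|^2N^{-4}+O(n|R_x|N^{-3})+O(|R_x|N^{-2})=(\E Y_x)^2+O(n).$$
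By Chebyshev's inequality, there is a constant $C$ such that $\Pr(Y_x>Cn)\le1/(4n)$. So with probability at least $1/2$ we have $Y_x\le Cn$ for all $x\in X$.

Fix $\pi$ with both properties. Each point lies in at most $Cn/h$ heavy triples, and there are at most $2Cn^2/h$ heavy triples altogether. By Lemma~\ref{lem:count}(a), a configuration has $O(N^s/h)$ placements with a heavy old triple, where the implied constant is independent of $h$. We choose $h$ so that this number is at most $c_0N^s$.
\end{proof}

\subsection{Selecting the packing}

Keep $\pi$ and $h$ from Lemma~\ref{lem:pi}, and put $\gamma=\eps/(200t)$.

\begin{prop}
\label{prop:template}
There exist a rainbow packing $\cT\subseteq\cA$ and a partition of the labels into \emph{owned}, \emph{reserved} and \emph{free} labels, such that all labels on $\cT$ are owned and the following hold.
\begin{itemize}
\item[(a)] Each point lies in at most $2\gamma n$ members of $\cT$.
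\item[(b)] Each edge lies in at most $3t\gamma n$ members of $\cA$ having a label which is not free.
\item[(c)] Call a clean placement \emph{active} if its old triples belong to $\cT$ and all labels on its new triples are reserved. Then every configuration has $\Omega(N^s)$ active placements.
\end{itemize}
\end{prop}

\begin{proof}
A label is carried by at most $h$ light triples. Independently for each label, declare it reserved with probability $\gamma$, declare it owned by $T$ with probability $\gamma/h$ for each light triple $T$ carrying it, and otherwise declare it free. Let $\cT$ consist of the light triples which own all of their labels. This is a rainbow packing. We apply Lemma~\ref{lem:bd}(a) to each of the three counts.

The count in (a) has mean at most $\gamma n$. It depends on at most $tn$ labels, each of which changes it by at most $1$.

The count in (b) has mean at most $2t\gamma n$. The effect of a label is at most the number of triples which contain the edge and carry that label. These numbers are at most $n^{1-\eps}$ and have sum at most $tn$, so their squares have sum at most $tn^{2-\eps}$.

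For (c), let $Z$ be the number of good placements which are active, divided by $N^s$. No label is repeated in a good placement, so $\E Z\ge c_0(\gamma/h)^{91t}$. Let $c_\ell N^s$ be the number of good placements in which the label $\ell$ occurs. Then $\ell$ changes $Z$ by at most $c_\ell$, and $\sum_\ell c_\ell\le91t$. Lemma~\ref{lem:count}(a) for the light triples carrying $\ell$, together with Lemma~\ref{lem:count}(c), gives $c_\ell=O(n^{-\eps})$. So $\sum_\ell c_\ell^2=O(n^{-\eps})$, and we require only $Z\ge\E Z/2$.

Each requirement therefore fails with probability $\exp(-\Omega(n^\eps))$, and there are $O(n^9)$ requirements.
\end{proof}

\section{Orthogonal mates}
\label{sec:mates}

Fix $\cT$ and the partition of the labels from Proposition~\ref{prop:template}, and let $G'=G\setminus\partial\cT$. This graph is divisible. We cover nearly all of it using free labels, and then use the subdesigns of $\cT$ to cover the rest.

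\subsection{Covering most of the edges}

Let $\cA'$ consist of the members of $\cA$ whose edges lie in $G'$ and whose labels are all free. Put $\kappa=12t\gamma$. By (H1) and Proposition~\ref{prop:template}, the number of members of $\cA'$ containing a given edge of $G'$ is at least
$$n-n^{1-\eps}-8\gamma n-3t\gamma n\ge(1-\kappa)n.$$
Our first step makes these numbers equal by weighting.

\begin{lemma}
\label{lem:boost}
There is a function $\phi:\cA'\to[1-\eps,1+\eps]$ such that $\sum_{T\supset e}\phi(T)=n$ for every $e\in G'$.
\end{lemma}

\begin{proof}
For a real function $\psi$ on $\cA'$, write $\partial\psi(e)=\sum_{T\supset e}\psi(T)$. Let $f$ be a real function on $G'$, extended by zero to all other pairs and to loops. Write $\|f\|$ for its maximum absolute value. In Case II, call $f$ \emph{balanced} if $\sum_{y\in V}f(xy)=\sum_{j\in J}f(xj)$ for all $x\in V$. In Case I, call every $f$ balanced. The constant functions on $G'$ and all functions $\partial\psi$ are balanced.

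For balanced $f$, put $f_x=\sum_{y\in V}f(xy)$ for $x\in X$, put $f_*=\sum_{x\in V}f_x$, and define
$$\widehat f(xyz)=\frac{f(xy)+f(xz)+f(yz)}{n}-\frac{f_x+f_y+f_z}{n^2}+\frac{f_*}{n^3}.$$
Then $|\widehat f(xyz)|\le7\|f\|/n$. Let $xy\in G'$, and let $U$ be the set, $V$ or $J$, which contains the third points of the triples through $xy$. Since $f$ is balanced,
$$\sum_{z\in U}f(xz)=f_x,\qquad\sum_{z\in U}f(yz)=f_y,\qquad\sum_{z\in U}f_z=f_*.$$
As $n-n^{1-\eps}\le|U|\le n$, we get $\sum_{z\in U}\widehat f(xyz)=f(xy)+O(n^{-\eps}\|f\|)$. All but at most $\kappa n$ terms of this sum come from members of $\cA'$. Regarding $\widehat f$ as a function on $\cA'$, we conclude that
$$\|f-\partial\widehat f\,\|\le(7\kappa+o(1))\|f\|\le\|f\|/2.$$

Let $f^{(0)}=n-\partial\mathbf{1}$ on $G'$, and let $f^{(i+1)}=f^{(i)}-\partial\widehat{f^{(i)}}$. These functions are balanced and satisfy $\|f^{(i)}\|\le2^{-i}\kappa n$. So $\phi=\mathbf{1}+\sum_{i\ge0}\widehat{f^{(i)}}$ has $\partial\phi=n$ on $G'$, and $|\phi-1|\le14\kappa<\eps$.
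\end{proof}

For a label $\ell$ and an edge $e$, let $w_\ell(e)$ be the number of members of $\cA$ which contain $e$ and carry $\ell$. Thus $w_\ell(e)\le n^{1-\eps}$ and $w_\ell(G)\le3n$. Put
$$\xi=\frac{\eps}{100(t+3)^2},\qquad\theta=n^{-\xi/2}.$$

\begin{lemma}
\label{lem:leave}
There is a rainbow packing $\cM\subseteq\cA'$ whose leave $L=G'\setminus\partial\cM$ has the following properties. Its degrees are at most $5\theta n$, it satisfies $w_\ell(L)\le5\theta n$ for every label $\ell$, and its edges can be partitioned into circuits.
\end{lemma}

\begin{proof}
Retain each $T\in\cA'$ independently with probability $\phi(T)/2$. By Lemma~\ref{lem:bd}(a) and (H2), there is an outcome in which each edge of $G'$ lies in $n/2\pm n^{2/3}$ retained triples, and each label is carried by at most $(1-\eps^2)n/2+n^{2/3}\le n/2$ of them. Form a $(t+3)$-uniform hypergraph $H$ by replacing each retained triple with the set of its three edges and $t$ labels. Matchings of $H$ are rainbow packings. By (H3), Theorem~\ref{thm:egj} applies with $\delta=\eps/2$ and $\Delta=(1+\theta)n/2$.

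Suppose $w$ is a nonnegative function on $G'$ such that
\begin{equation}
\label{eq:weight}
w(G')\ge n^{2\eps/3}\max w.
\end{equation}
Put $\omega(T)=\sum_{e\subset T}w(e)$. Then $\omega(E(H))=(1\pm2n^{-1/3})\,w(G')\,n/2\ge\Delta^{1+\delta}\max\omega$. If $\omega$ is included in $W$, the matching covers edges of total weight $(1+o(\theta))w(G')/(1+\theta)$. Its leave $L_0$ then satisfies
$$w(L_0)=(1+o(1))\,\theta\,w(G').$$
We apply this simultaneously to the indicator functions of the edges at each point, and to the restrictions to $G'$ of those $w_\ell$ which satisfy \eqref{eq:weight}. The degrees of $G'$ are between $0.9n$ and $2n$, so those of $L_0$ are between $\theta n/2$ and $3\theta n$. Also $w_\ell(L_0)\le4\theta n$ for every $\ell$, since a failure of \eqref{eq:weight} gives $w_\ell(G')\le n^{1-\eps/3}\le\theta n$.

In Case II, take $L=L_0$. Since $L$ is divisible, at each point of $V$ we can pair the edges going to $V$ with the edges going to $J$, and at each point of $J$ we can pair the edges arbitrarily. Following these pairings splits $L$ into closed trails with the repeating pattern $V,V,J$. These are circuits.

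In Case I, $L_0$ has at most $2/\theta$ components. The graph covered by the matching has minimum degree greater than $n/2$, so it is connected. Hence we can discard at most $2/\theta$ triples from the matching to obtain a connected leave $L$. This adds at most $4/\theta$ to each degree and at most $6n^{1-\eps}/\theta$ to each $w_\ell(L_0)$. Both quantities are $o(\theta n)$. Since $L$ is divisible and connected, it has an Euler tour, and this is a circuit.
\end{proof}

\subsection{Completing the decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\cM$, $L$ and a partition of $L$ into circuits from Lemma~\ref{lem:leave}. We shorten the circuits with links and absorb the pieces with trades.

View a circuit $(x_1,\dots,x_{3k})$ as an oriented polygon with $k$ corners, at the positions $3,6,\dots,3k$. Each side is a walk of length $3$. If $k\le3$, we call the whole polygon a \emph{face}. If $k\ge4$, triangulate the polygon with a zigzag of \emph{chords}, and call the triangles faces. Every corner is on at most two chords and three faces. Every chord is on two faces, which traverse it in opposite directions. A point of $X$ occupies $O(\theta n)$ positions on the circuits, and there are $O(\theta n^2)$ faces.

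We make the following random choices. For each chord whose ends are distinct points $u,w$, choose a uniformly random active placement of their link. Give each of the two walks \eqref{eq:link} to the face which traverses the chord in that direction. A chord whose ends are the same point receives no link and contributes no edges. In this way the boundary of each face $F$ becomes a closed walk $Q_F$ of length $0$, $3$, $6$ or $9$, and
\begin{equation}
\label{eq:faces}
\sum_FQ_F=L+\partial(\text{triples of the links}).
\end{equation}
If $Q_F$ is nonempty and repeats no edge, it is a circuit, and we choose a uniformly random active placement of its trade. Otherwise, we choose nothing for $F$.

Formally, there is one independent random variable for each chord and one for each face. The variable of a face lists a uniformly random active placement for every possible circuit. We call the chords and faces \emph{tasks}. The \emph{demand} of a task is the set consisting of the old triples of its placement and the labels on the new triples. It is empty if there is no placement, and it always has at most $91t$ elements.

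Suppose first that the demands are pairwise disjoint. The links then use distinct members of the packing $\cT$, so every nonempty $Q_F$ is a circuit. Start with $\cM\cup\cT$, remove the old triples of all links and trades, and insert the new triples of all trades. By \eqref{eq:trade} and \eqref{eq:faces}, the multiset of pairs now covered is $\partial\cM+\partial\cT+L=G$. The triples from $\cM$ have free labels, those remaining from $\cT$ have owned labels, and the new triples have reserved labels. Each of these three collections is rainbow, so we have the required decomposition.

It remains to show that the demands are pairwise disjoint with positive probability. By Proposition~\ref{prop:template}(c), the bounds of Lemma~\ref{lem:count}, divided by $N^s$, bound the corresponding probabilities for a random active placement. We claim that
\begin{equation}
\label{eq:load}
\text{each member of $\cT$, and each label, lies in $O(\theta)$ demands in expectation.}
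\end{equation}

Let $T\in\cT$. It can occur in the link of a chord only if it contains an end of that chord. There are $O(\theta n)$ such chords, and each uses $T$ with probability $O(1/n)$. So $T$ lies in $O(\theta)$ links in expectation. Since a point is in at most $n$ members of $\cT$ and an edge is in at most one, we obtain two further estimates.
\begin{itemize}
\item[(i)] A given point lies on $O(\theta n)$ of the walks $Q_F$ in expectation.
\item[(ii)] An edge of $L$ lies on exactly one of these walks. Any other edge lies on $O(\theta)$ of them in expectation.
\end{itemize}
Condition on the links, apply Lemma~\ref{lem:count}(a), and then average using (i). The expected number of trades having $T$ as an old triple is
$$O(\theta n)\cdot O(n^{-1})+O(\theta n^2)\cdot O(n^{-2})=O(\theta).$$
Next let $T\in\cA$ contain exactly $a(T)$ edges of $L$. Recall that at most six points are attached to $T$. By Lemma~\ref{lem:count}(b), (i) and (ii), the expected number of trades having $T$ as a new triple is
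$$(a(T)+O(\theta))\cdot O(n^{-1})+O(\theta n)\cdot O(n^{-2})+O(\theta n^2)\cdot O(n^{-3})=O\Big(\frac{a(T)+\theta}{n}\Big).$$
Summing over the at most $n$ triples which carry a label $\ell$ gives $O(w_\ell(L)/n+\theta)=O(\theta)$. This proves \eqref{eq:load}.

For distinct tasks $A$ and $B$, let $E_{AB}$ be the event that their demands intersect. The demand of a chord depends on its own variable. The demand of a face depends on its own variable and those of its chords. Call two tasks \emph{neighbours} if these sets of variables intersect. A task has at most seven neighbours, including itself.

If $B$ is not a neighbour of $A$, their demands are independent. By \eqref{eq:load}, the sum of $\Pr(E_{AB})$ over all such $B$ is at most $91t\cdot O(\theta)$. If $A$ and $B$ are distinct neighbours, then one of them, say $B$, is a face. Condition on every variable except that of $B$. This fixes $Q_B$ and the demand of $A$, so parts (a) and (c) of Lemma~\ref{lem:count} give $\Pr(E_{AB})=O(n^{-\eps})$. Hence, uniformly in $A$,
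$$\sum_{B\ne A}\Pr(E_{AB})=O(\theta+n^{-\eps})=o(1).$$
The event $E_{AB}$ is mutually independent of all events $E_{A'B'}$ in which neither $A'$ nor $B'$ is a neighbour of $A$ or of $B$. Every other event involves one of at most $14$ tasks, so these events have total probability $o(1)$. By Lemma~\ref{lem:lll}, with positive probability no $E_{AB}$ occurs.
\end{proof}

\subsection{One-factorizations and triple systems}

We prove Theorem~\ref{thm:room} in a slightly stronger form. An orthogonal pair of one-factorizations of a regular graph is a \emph{Howell design}, so the next result also gives Howell designs with prescribed rows.

\begin{thm}
\label{thm:howell}
Let $d\ge1$ be fixed and let $n$ be even and sufficiently large. If $R$ is a regular graph on $n$ vertices with degree $r\ge n-\sqrt n$, then any $d$ pairwise orthogonal one-factorizations of $R$ have a common orthogonal mate.
\end{thm}

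\begin{proof}
Call the factorizations $\cF_1,\dots,\cF_d$. We use Case II with $\eps=1/3$, $t=d$ and $|J|=r$. Let $G$ consist of $R$ and all edges between $V$ and $J$. It is divisible. Let $\cA$ consist of the triples $\{x,y,j\}$ with $xy\in R$ and $j\in J$. Give such a triple the labels $(i,F_i,j)$ for $1\le i\le d$, where $F_i$ is the factor of $\cF_i$ containing $xy$.

Each edge of $G$ is in $r$ members of $\cA$, and each label is carried by $n/2$ members. An edge and a label determine at most one triple. So do two distinct labels, because the $\cF_i$ are pairwise orthogonal. Theorem~\ref{thm:main} gives a rainbow decomposition of $G$. For each $j\in J$, the pairs occurring with $j$ form a one-factor, and these factors partition $R$. As no label is repeated, each of them meets each factor of each $\cF_i$ in at most one edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sts}]
Let $\cB_1,\dots,\cB_d$ be the given systems, and write $y\circ_iz$ for the third point of the block of $\cB_i$ through $y$ and $z$. We use Case I with $\eps=1/3$, $t=3d$ and $G=K$. Let $\cA$ consist of the triples belonging to none of the $\cB_i$. For each $i$, give $\{x,y,z\}$ the labels
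$$(i,x,y\circ_iz),\qquad(i,y,x\circ_iz),\qquad(i,z,x\circ_iy).$$
Each edge lies in $n-2-d$ members of $\cA$, and each label is carried by at most $(n-1)/2$ members.

A triple with label $(i,x,a)$ contains $x$ and is determined by either of its other points. So an edge and a label determine at most one triple, as do two labels $(i,x,a)$ and $(i',x',a')$ with $x\ne x'$. Two distinct labels with $x=x'$ can occur on the same triple only if $i\ne i'$. In that case they determine at most one triple, since $\cB_i$ and $\cB_{i'}$ are orthogonal.

Theorem~\ref{thm:main} now gives an STS$(n)$ which shares no block with any $\cB_i$. If two distinct pairs had third point $x$ in this system and third point $a$ in $\cB_i$, then the label $(i,x,a)$ would be repeated. So the new system is orthogonal to each $\cB_i$.
\end{proof}

\section{More general designs}
\label{sec:general}

\subsection{Colourings and subsquares}

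In Theorem~\ref{thm:room}, each colour appears on only $n/2$ edges. Nearly twice as many can be allowed, and the colouring need not be proper.

\begin{prop}
\label{prop:colour}
Let $0<\eps\le1/3$ be fixed and let $n$ be even and sufficiently large. Suppose the edges of $K_n$ are coloured so that each colour appears at most $(1-\eps)n$ times in all, and at most $n^{1-\eps}$ times at any vertex. Then $K_n$ has a one-factorization into rainbow one-factors. In particular, this holds for every proper edge-colouring.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:main} in Case II with $|J|=n-1$, $G=K$ and $t=1$. Let $\cA$ be the set of all triples, and give $\{x,y,j\}$ the label $(c,j)$, where $c$ is the colour of $xy$.
\end{proof}

\rk The bound $(1-\eps)n$ cannot be replaced by $n$, since there are only $n-1$ factors.
\medskip

We can also prescribe a subdesign of the mate.

\begin{prop}
Let $n$ be even and sufficiently large, and let $\cF$ be a one-factorization of $K_n$. Suppose that $m-1$ of its factors restrict to the rows of a Room square $S$ on a set $V_0$ of $m\le\sqrt n$ points. Then $\cF$ forms the rows of a Room square having $S$ as a subsquare.
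\end{prop}

\begin{proof}
Use Case II with $\eps=1/3$, $|J|=n-1$ and the labels $(F,j)$ of Section~\ref{sec:prelim}. Index the columns of $S$ by a set $J_0\subset J$, so that $S$ gives a rainbow packing $\cS$ on $V_0\cup J_0$. The graph $G=K\setminus\partial\cS$ is divisible. Let $\cA$ consist of the triples with edges in $G$ whose label is not a cell of $S$. The degrees of $K\setminus G$ are $O(m)$, and each edge of $G$ lies in $O(m)$ triples outside $\cA$. So (H1) holds, and (H2) and (H3) hold as in Theorem~\ref{thm:howell}. Add $\cS$ to the decomposition given by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Generalized Steiner triple systems}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
We may assume $\eps\le1/3$. Put $n=gu$, so that $n\ge u$ and $g\le\sqrt n$. Use Case I, with $G$ the complete multipartite graph having $u$ groups of size $g$. It is divisible by \eqref{eq:gs}. Let $\cA$ be the set of all triangles of $G$. For each point $x$ of a triangle $T$, give $T$ the label consisting of $x$ and the set of the other two groups met by $T$. Thus $t=3$.

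Each edge of $G$ lies in $n-2g$ triangles, and $2g\le n^{1-\eps}$, so (H1) holds. Each label is carried by $g^2\le(1-\eps)n$ triangles, which gives (H2). An edge and a label belong to at most $g$ common triangles. Two labels on the same triangle specify an edge of it, so they too belong to at most $g$ common triangles. This gives (H3). The rainbow decomposition from Theorem~\ref{thm:main} is a $3$-GDD of type $g^u$ in which no two intersecting blocks meet the same three groups.
\end{proof}

\section{Conclusion}

We have shown that only finitely many one-factorizations of complete graphs, and only finitely many Steiner triple systems, lack an orthogonal mate. Our proof does not identify them. Its constants are very large, and a complete list of exceptions will need other methods. Theorems~\ref{thm:room} and~\ref{thm:sts} also show that the least size of a maximal orthogonal set tends to infinity with the order. It would be interesting to determine its rate of growth.

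The slack in (H2) is what allows us to set labels aside for the trades. Problems with little or no slack lie outside Theorem~\ref{thm:main}. One of these is the existence of GS$(2,3,u,g)$ in the remaining range $(1-\eps)u<g\le u-2$. Another is to decide which one-factorizations form the rows of a skew Room square, where exactly one of each two opposite off-diagonal cells is filled. For such problems, one would need subdesigns whose exchanges absorb unused labels as well as uncovered pairs.

\end{document}
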